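# Probe Until Heard: Optimal Multi-round Protocols for Two-way Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two nodes with no channel knowledge can learn about their channel by exchanging signals before data is sent. Aggarwal and Sabharwal gave achievable diversity-multiplexing tradeoffs for $K$ forward transmissions interleaved with $K-1$ noisy feedback transmissions. In this paper, we determine the optimal tradeoff. For an $m\times n$ Rayleigh channel, $K\ge2$ and $0<r<\min(m,n)$, it is $\sum_{i=1}^{K}(mn)^i-(m+n-1)r$ in FDD systems and $\sum_{i=1}^{2K-1}(mn)^i-(m+n-1)r$ in TDD systems. Both strictly exceed their multi-round tradeoffs. The converse covers arbitrary protocols, and the results concern the error probability at finite block length. We also find the optimal tradeoff for partially reciprocal links and for a class of non-Rayleigh fading laws, two questions left open in that work. Finally, we improve their FDD tradeoff using only one feedback bit per round.

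## I. INTRODUCTION

Consider a transmitter with a long-term power constraint on a block fading channel. It can spend a large power in a rare fade, provided that it can recognize the fade. The resulting gains over the tradeoff of Zheng and Tse [3] have been studied for quantized feedback [4], ARQ [5] and noisy transmitter estimates [6, 7]. These works give the channel to the receiver for free.

Without such help, all channel knowledge must be acquired over noisy fading links. Steger and Sabharwal [8] studied this problem for time-division duplex (TDD) systems, and Aggarwal and Sabharwal [2] for frequency-division duplex (FDD) systems. The work closest to ours is [1], which allows many rounds. Its main theorem states that, in FDD, $K$ forward transmissions and $K-1$ noisy feedback bits achieve the tradeoff of $K$ noiseless feedback levels. It also gives a TDD protocol, and asks what happens under partial reciprocity and under general fading. Further TDD schemes appear in [9, 10]. We know of no earlier converse for unrestricted multi-round protocols in this model.

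In this paper, we give a protocol and a matching converse. One formula covers FDD, TDD and the transition between them. In FDD, the tradeoff of [1] falls to zero as $r\to\min(m,n)$, whereas the optimum loses only $(m+n-1)r$ from its maximum, for every $K\ge 2$. In TDD, every feedback transmission is as valuable as a forward one, so $K$ is replaced by $2K-1$.

Our protocol builds on the on-demand power and the use of silence in [1], on power-controlled training [8], and on the power control analysis of [6, 7]. The data code is the approximately universal code of [13, 14]. The converse compares an arbitrary protocol with its behavior on the zero channel, and ends with a dimension count in the spirit of [12]. Multi-round TDD training is also the subject of [9]. We have not been able to compare its exponents with ours, so we claim no priority for achievability in the purely reciprocal Rayleigh case.

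Section II formulates the problem. Section III gives the optimal tradeoff, and Section IV treats small feedback alphabets. Section V concludes, and the proofs are in the appendices.

## II. PROBLEM FORMULATION

### A. Two-way Channel Model

Node $\mathsf T$ has $m$ antennas and node $\mathsf R$ has $n$. We write $\rho=\mathsf{SNR}$ and $\mu=\min(m,n)$, and $\|\cdot\|$ is the Frobenius norm. The two links are
$$\mathsf T\to\mathsf R:\ Y=HX+W,\qquad \mathsf R\to\mathsf T:\ Y_f=H_fX_f+W_f,$$
with independent $CN(0,1)$ noise entries. The matrices $H$ and $H_f$ are fixed during the protocol and unknown to both nodes.

The entries of $H$ are i.i.d. with a density $f$ on $\mathbb C$. In the spirit of [11], we assume that for some $t\ge0$ and $c,C,\beta>0$,
$$f(z)\le C|z|^t\ \text{ for all }z,\qquad f(z)\ge c|z|^t\ \text{ near }0,\qquad \Pr(|H_{11}|>x)\le Ce^{-x^\beta}. \tag{1}$$
Rayleigh and Rician fading have $t=0$. Nakagami fading with parameter at least 1 and Weibull fading with shape at least 2, with uniform phases, also satisfy (1). Define
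$$D=(1+t/2)\,mn,\qquad \kappa=D-(m-1)(n-1).$$
For $t=0$, these are $D=mn$ and $\kappa=m+n-1$.

We consider three feedback links, each described by a mismatch $\tau$ and an exponent $u$.

1) **FDD** ($\tau=1$, $u=0$): $H_f$ is an independent copy of $H^\top$.
2) **TDD** ($\tau=0$, $u=\infty$): $H_f=H^\top$.
3) **Partial reciprocity** (Rayleigh fading): $H_f=\sqrt{1-\tau^2}\,H^\top+\tau V$, where $V$ is an independent Rayleigh matrix, $0<\tau\le1$ and $\tau^2\doteq\rho^{-u}$.

As usual, $a\doteq\rho^b$ means $\log a/\log\rho\to b$, and $\dot\le$ is defined similarly.

### B. Multi-round Protocols

A protocol with $(K-1).5$ rounds, $K\ge2$, has $L=2K-1$ phases. Node $\mathsf T$ transmits in the odd phases and $\mathsf R$ in the even ones. Phase $j$ has input $X_j$, output $Y_j$ and noise $W_j$. The phase lengths do not depend on $\rho$. The last phase has length $T>m$, and the total length is $T_{coh}$.

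Node $\mathsf T$ holds a message $w$, uniform on $M$ values. Each input is an arbitrary function of the sender's past observations, of common randomness $U$ and, at $\mathsf T$, of $w$. Thus data may be sent in any forward phase. Node $\mathsf R$ decodes from all its observations and $U$. Each node has expected total energy at most $T_{coh}\rho$.

### C. Diversity-Multiplexing Tradeoff

As in [1], training and feedback are not charged to the rate. We count $T-m$ data symbols and set
$$M=\lceil\rho^{\,r(T-m)}\rceil,\qquad 0<r<\mu .$$
To charge the overhead, replace $r$ by $rT_{coh}/(T-m)$. A family of protocols achieves diversity $d$ if its error probability satisfies $P_e\,\dot\le\,\rho^{-d}$. The supremum of such $d$ is $d^*(r)$.

Let $G(\cdot,p)$ be the piecewise linear function through the points $(kp,\,p(m-k)(n-k))$, $k=0,\dots,\mu$. For Rayleigh fading and $P\doteq\rho^p$, it follows from [3] that
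$$\Pr\big(\det(I+PHH^\dagger)\le\rho^{r+o(1)}\big)\doteq\rho^{-G(r,p)}. \tag{2}$$
Set $G_0(r)=0$ and $G_k(r)=G(r,1+G_{k-1}(r))$.

## III. OPTIMAL PROTOCOLS: PROBING UNTIL HEARD

### A. Prior Results

For Rayleigh fading and $(K-1).5$ rounds, [1, Theorems 3 and 5] give the outage exponents
$$G_K(r)\ \ \text{(FDD)},\qquad \sum_{i=1}^K(mn)^i-(mn)^{K-2}(m+n-1)r\ \ \text{(TDD)}. \tag{3}$$
For FDD with $K=2$ and arbitrarily many feedback levels, [1, Theorem 2] gives $G(r,1+G(r,1+(r-m+1)^+/m))$, where $m\le n$.

### B. The Protocol

Define the power levels $S_0=1$ and
$$S_j=\begin{cases}\rho S_{j-1}^D,& j\text{ odd},\\ \max\{S_{j-1},\min(\tau^{-2},\rho S_{j-1}^D)\},& j\text{ even}.\end{cases} \tag{4}$$
Then $S_j\doteq\rho^{x_j}$, where $x_0=0$ and
$$x_j=\begin{cases}1+Dx_{j-1},& j\text{ odd},\\ \max\{x_{j-1},\min(u,1+Dx_{j-1})\},& j\text{ even}.\end{cases} \tag{5}$$
Let $\ell=e^{\sqrt{\ln\rho}}$, so that $\ell\to\infty$ and $\ell\doteq1$. Define $P_j\doteq\rho^{x_j}$ by (4) with $\rho$ replaced by $\rho\ell^{-4D-1}$. Put
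$$\Theta=\rho^r\ell^{4\mu},\qquad \eta=(1-r/\mu)/2,\qquad J=\lceil(x_{L-1}+\mu)/\eta\rceil .$$

Before the last phase, every nonzero signal has the form $\sqrt P\,[I,\ sI]$. It is a *probe* if $s=0$, and a *reply* if $s\in\{1/J,\dots,1\}$. The listener splits its output into halves $[Y',Y'']$. It *hears* the signal if $\|Y'\|\ge\ell^2$. It then reads $s$ as the nearest allowed value to $\|Y''\|/\|Y'\|$.

A node that hears a probe in phase $j$ forms $\widehat H=Y'/\sqrt{P_j}$, transposed if the node is $\mathsf T$. Let $\hat\sigma_1,\dots,\hat\sigma_\nu$ be the singular values of $\widehat H$ that are at least $4\ell/\sqrt{P_j}$. For large $\rho$ we have $\nu\ge1$, and
$$\Phi:=\Big(\Theta\Big/\prod_{i\le\nu}\hat\sigma_i^2\Big)^{1/\nu}\le\Theta P_j\le\rho^{J\eta}. \tag{6}$$
The node's *request* is the least integer $q\ge1$ with $\rho^{q\eta}\ge\Phi$.

1) **Phases $j=1,\dots,L-1$:** The sender acts as follows.
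   - If it heard a probe in phase $j-1$, it replies with power $4P_{j-1}$ and $s=q/J$.
   - If it has heard nothing so far, it probes with power $P_j$. Node $\mathsf R$ does so only if $P_{j-1}<\tau^{-2}$, in which case we call phase $j$ *reciprocal*.
   - In every other case it is silent.

2) **Phase $L$:** The first signal heard by $\mathsf T$, if any, gives it a request $q$, either read from a reply or computed from a probe. It then sets $P=\rho^{q\eta}$. If it has heard nothing, it sets $P=P_L$. It sends $\sqrt P\,[I_m,\ B_w]$, where $B_w$ is the codeword of Appendix A. Node $\mathsf R$ splits the output as $[Y',Y'']$ after $m$ columns and chooses the $w'$ minimizing $\|Y''-Y'B_{w'}\|$.

**Theorem 1.** *Suppose that all forward phases have length at least $2m$ and all reverse phases have length at least $2n$. For $0<r<\mu$, the above protocol meets both power constraints for large $\rho$ and achieves diversity $Dx_{2K-1}-\kappa r$.*

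*Proof:* See Appendix B. ∎

The proof gives the same bound for the outage event $\det(I+PHH^\dagger)<\rho^r$, so the comparison with (3) does not depend on the metric.

**Example 1 (SISO Rayleigh, 1.5 rounds):** Node $\mathsf T$ probes with power about $\rho$. If $\mathsf R$ hears it, $\mathsf R$ requests about $\rho^r/|H|^2$, which is affordable on average. In FDD, $\mathsf T$ hears nothing with probability about $\rho^{-1}$. It can then use power $\rho^2$, which gives diversity $2-r$.

In TDD, a receiver that hears nothing is itself in an event of probability $\rho^{-1}$, so it can probe with power $\rho^2$. Now $\mathsf T$ hears nothing with probability $\rho^{-2}$ and can use $\rho^3$, which gives $3-r$. For general $u$, the diversity is $1+\min\{2,\max(1,u)\}-r$. ∎

### C. Converse and the Optimal Tradeoff

**Theorem 2.** *Fix the channel model, $K\ge2$, the phase lengths and $0<r<\mu$. There is $c>0$ such that, for all large $\rho$, every protocol satisfies*
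$$P_e\ge c\,\rho^{\kappa r}S_{2K-1}^{-D}.$$

*Proof:* See Appendix C. ∎

**Corollary 1.** *Under the assumptions of Theorem 1,*
$$d^*(r)=Dx_{2K-1}-\kappa r .$$
*In particular,*
$$d^*_{\rm FDD}(r)=\sum_{i=1}^{K}D^i-\kappa r,\qquad d^*_{\rm TDD}(r)=\sum_{i=1}^{2K-1}D^i-\kappa r .$$
*Under partial reciprocity, the FDD value holds for $u\le1$, and the TDD value holds for $u\ge1+D+\dots+D^{2K-3}$.*

### D. Discussion

For Rayleigh fading, $d^*_{\rm FDD}(r)=G(r,x_L)$ and $x_L=1+G_{K-1}(0)>1+G_{K-1}(r)$. Hence $d^*_{\rm FDD}(r)>G_K(r)$ for all $0<r<\mu$. The FDD optimum is also at least the TDD expression in (3), so that performance does not require reciprocity.

The FDD protocol of [1] raises its training power whenever the current power $\rho^p$ cannot support the rate. This has probability $\rho^{-G(r,p)}$, so the rate penalty compounds from round to round. We raise the probe power only when a signal is inaudible, which has probability $\rho^{-mnp}$. An audible probe reveals enough to avoid outage at an affordable power. The rate penalty is therefore paid only once.

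## IV. FDD PROTOCOLS WITH SMALL FEEDBACK ALPHABETS

The protocol of Section III uses a finite number of feedback levels, which depends on $r$. The multi-round FDD protocol of [1] uses one bit per round. We now show that much of the gain survives this restriction.

Consider Rayleigh FDD and set $p_1=1$. Call round $k$ *fast* if $k\le K-2$ and $G(r,p_k)>p_k+r-1$. For $1\le k\le K-1$, let
$$p_{k+1}=\begin{cases}1+mn\,p_k,&\text{round $k$ fast},\\ 1+G(r,p_k),&\text{otherwise}.\end{cases}$$

**Theorem 3.** *Consider Rayleigh FDD under the assumptions of Theorem 1.*

1) *If $G(r,1)>r$, then three feedback signals per round, including silence, achieve $d^*_{\rm FDD}(r)$.*
2) *For every $0<r<\mu$, one on-off feedback bit per round achieves $G(r,p_K)\ge G_K(r)$. The inequality is strict if some round is fast, in particular if $K\ge3$ and $G(r,1)>r$.*

*Proof:* See Appendix D. ∎

**Example 2 ($2\times2$ Rayleigh, $r=1/2$):** The diversity orders are as follows.

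| Scheme | $K=2$ | $K=3$ |
|---|---|---|
| FDD, [1] | 12.5 | 52.5 |
| FDD, one bit per round | 12.5 | 76.5 |
| FDD, optimal | 18.5 | 82.5 |
| TDD, [1] | 18.5 | 78 |
| TDD, optimal | 82.5 | 1362.5 |

## V. CONCLUSIONS

We found the optimal tradeoff of multi-round protocols for every $K\ge2$ and every $0<r<\min(m,n)$. The result covers FDD and TDD under the fading laws (1), and every degree of reciprocity under Rayleigh fading.

We have not determined the optimum with one feedback bit per round, for which Theorem 3 is only a lower bound. The optimum for phases shorter than those of Theorem 1 also remains open, although Theorem 2 applies to them.

## APPENDIX A
## TECHNICAL PRELIMINARIES

Throughout, $c$ and $C$ are positive constants independent of $\rho$, and $\rho$ is large. Singular values $\sigma_i$ are in decreasing order, $\lambda_i=\sigma_i^2$, and $\sigma_2=0$ for a single row or column. By (1), the density $f_H$ of $H$ satisfies $f_H(h)\le C\|h\|^{2(D-mn)}$, and
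$$c\,x^D\le\Pr(\|H\|^2\le x)\le C\,x^D,\qquad 0<x\le1. \tag{7}$$
The same bounds hold for $H_f$.

*1) Volumes:* Under Lebesgue measure on $\mathbb C^{n\times k}$, the $\lambda_i$ have density proportional to
$$\prod_i\lambda_i^{|n-k|}\prod_{i<j}(\lambda_i-\lambda_j)^2\ \le\ \prod_i\lambda_i^{\gamma_i-1},\qquad \gamma_i=n+k+1-2i\ge1 . \tag{8}$$

**Lemma 1.** *For $a\ge1$ and fixed $b\ge1$, the following hold in $\mathbb C^{n\times k}$.*

1) $\operatorname{vol}\{\sigma_1\le b\sqrt a,\ \sigma_2\le b\}\le Ca^{n+k-1}$.
2) $\operatorname{vol}\{a/2\le\lambda_1\le a,\ \sigma_2\le1\}\ge ca^{n+k-1}$.
3) $\operatorname{vol}\{\prod_i\max(1,\lambda_i)\le a\}\le Ca^{n+k-1}(1+\ln a)^{\min(n,k)}$.

*Proof:* For 1), integrate the upper bound in (8). For 2), restrict to $\lambda_2\le1/4$, where $\lambda_1-\lambda_i\ge a/4$ for $i\ge2$. For 3), the upper bound in (8) is at most $a^{\gamma_1}\prod_i\max(1,\lambda_i)^{-1}$, and each $\lambda_i$ is at most $a$. ∎

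*2) The data code:* Let $T'=T-m\ge m$. The division algebra construction of [13] gives a lattice of real rank $2T'^2$ in $\mathbb C^{T'\times T'}$ whose nonzero elements have $|\det|$ bounded below by a positive constant. Take $M$ lattice points of norm at most $CM^{1/(2T'^2)}$ and scale them into the unit ball. Every difference $A$ of two distinct points then satisfies
$$\|A\|\le2,\qquad |\det A|^2\ge cM^{-1/T'}\ge c\rho^{-r}.$$
The codeword $B_w$ consists of the first $m$ rows of the $w$-th point.

**Lemma 2.** *Suppose that $\|W_L\|\le\ell$ and that $\prod_{i\le k}P\lambda_i(H)\ge4^{-\mu}\Theta$ for some $1\le k\le\mu$. Then decoding is correct.*

*Proof:* For $w'\ne w$, we have $H(B_w-B_{w'})=[H,0]A$ for a difference $A$. Let $Z$ contain the top $k$ right singular vectors of $[H,0]$. By interlacing, $\det(Z^\dagger AA^\dagger Z)\ge4^{-T'}|\det A|^2$. The arithmetic-geometric mean inequality gives
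$$P\|H(B_w-B_{w'})\|^2\ge k\Big(\det(Z^\dagger AA^\dagger Z)\prod_{i\le k}P\lambda_i\Big)^{1/k}\ge c\ell^4>16\ell^2 .$$
Write $W_L=[W',W'']$. Then
$$Y''-Y'B_{w'}=\sqrt PH(B_w-B_{w'})+W''-W'B_{w'},$$
and the noise term has norm at most $2\ell$. So the decoding metric is at most $2\ell$ at $w$ and exceeds $2\ell$ elsewhere. ∎

## APPENDIX B
## PROOF OF THEOREM 1

Let $\mathcal N$ be the event that $\|H\|\le\ell$, $\|H_f-H^\top\|\le\tau\ell$, and $\|W_j\|\le\ell$ for all $j$. Its complement has probability smaller than every power of $1/\rho$. All transmit powers are polynomially bounded, so the complement is negligible for both energy and error. We work on $\mathcal N$, where the following facts hold.

- Silence is never heard.
- A heard value $s$ is read correctly, since $\|Y''-sY'\|\le2\ell$ and $\|Y'\|\ge\ell^2$.
- If a signal of power $P$ is not heard, the matrix of that link has squared norm at most $4\ell^4/P$.
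- If a probe of power $P\le\tau^{-2}$ is heard, then a reply to it is also heard.

For the last fact, $\sqrt P$ times the norm of the probe's link is at least $\ell^2-\ell$. For the opposite link it is therefore at least $\ell^2-2\ell$. The reply arrives with $\|Y'\|\ge2\ell^2-5\ell\ge\ell^2$.

*1) Cost of probes and replies:* Let $2\le j\le L$. Suppose that a probe is sent in phase $j$, or that $j=L$ and $\mathsf T$ has heard nothing. We claim that
$$\min(\|H\|,\|H_f\|)^2\le4\ell^4/P_{j-1}. \tag{9}$$
In either situation the sender of phase $j$ has heard nothing, and so has never replied.

First suppose that phase $j$ or phase $j-1$ is reciprocal. Then $P_1\le\dots\le P_{j-1}\le\tau^{-2}$. If the other node had heard anything, it would have been a probe, and the reply to it would have been heard. So the other node has heard nothing either. It therefore probed in phase $j-1$ and was not heard, which gives (9).

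Otherwise, $j$ is odd and $P_{j-1}=P_{j-2}$. Node $\mathsf T$ probed in phase $j-2$, and either this probe or its reply was not heard. This again gives (9).

By (7), event (9) has probability at most $C\ell^{4D}P_{j-1}^{-D}$. Also, $P_j\le\rho\ell^{-4D-1}P_{j-1}^D$. So each probe, and the transmission at power $P_L$, has expected energy $O(\rho/\ell)$. The same is true of the first probe. Each reply costs at most a constant times the probe that it answers.

*2) Cost and sufficiency of a request:* Suppose that a probe is heard in phase $j$, and put $\delta=2\ell/\sqrt{P_j}$. Then $\|\widehat H-H\|\le\delta$. For a probe sent by $\mathsf R$, this uses $\tau\le P_j^{-1/2}$. By Weyl's inequality,
$$\delta\le\tfrac12\hat\sigma_i\le\sigma_i(H)\le\tfrac32\hat\sigma_i\quad(i\le\nu),\qquad \sigma_i(H)\le3\delta\quad(i>\nu). \tag{10}$$
Thus $\prod_{i\le\nu}\Phi\lambda_i\ge4^{-\mu}\Theta$. By Lemma 2, any data power $P\ge\Phi$ gives correct decoding.

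By (10), we also have $\Phi\le\frac94\Theta^{1/\nu}\prod_{i\le\nu}\lambda_i^{-1/\nu}$. On $\|h\|\le\ell$, the density $f_H$ is at most $\rho^{o(1)}$. By (8), the contribution of a given $j$ and $\nu$ to the mean of $\Phi$ is at most
$$\rho^{r/\nu+o(1)}\prod_{i\le\nu}\int_{\delta^2}^{\ell^2}\lambda^{\gamma_i-1-1/\nu}d\lambda\ \prod_{i>\nu}\int_0^{9\delta^2}\lambda^{\gamma_i-1}d\lambda\ \ \dot\le\ \ \rho^{\,r/\nu-(\mu-\nu)}\ \le\ \rho^{r/\mu}.$$
Here each integral of the first kind is at most $\rho^{o(1)}$, since $\gamma_i\ge1/\nu$. Each integral of the second kind is at most $C\delta^2\,\dot\le\,\rho^{-1}$. The last step uses $r/\nu-r/\mu=r(\mu-\nu)/(\nu\mu)\le\mu-\nu$.

The requested power is at most $\rho^\eta\max(1,\Phi)$, so its mean is $\dot\le\,\rho^{1-\eta}$. Both nodes therefore use expected energy $o(\rho)$.

*3) Error probability:* An error on $\mathcal N$ requires that $\mathsf T$ has heard nothing. By Lemma 2, it also requires
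$$\prod_i\max(1,P_L\lambda_i)\le\Theta .$$
On this set, $\|H\|^2\le\mu\Theta/P_L$, so $f_H\le C(\Theta/P_L)^{D-mn}$. By Lemma 1, the set has volume $\dot\le\,P_L^{-mn}\Theta^{m+n-1}$. Hence $P_e\,\dot\le\,P_L^{-D}\Theta^{\kappa}\doteq\rho^{-Dx_L+\kappa r}$. ∎

## APPENDIX C
## PROOF OF THEOREM 2

Let $\Pr_h$ and $\mathbb E_h$ refer to the protocol run with $H=h$, with $H_f$ drawn from its conditional law. This is defined for every $h$, including $h=0$. Let $\omega_j=(w,U,Y_1,\dots,Y_j)$, which determines $X_1,\dots,X_{j+1}$.

**Lemma 3.** *For every $\epsilon>0$ there are constants $c,C$, independent of $\rho$ and of the protocol, with the following properties.*

*(a) For $1\le j\le L$, $\ \Pr_0(\|X_j\|^2>C\rho S_{j-1}^D)\le\epsilon$.*

*(b) For $0\le j<L$, there is an event $\mathcal G_j$ with $\Pr_0(\mathcal G_j)\ge1-\epsilon$ such that*
$$\mathbb E_h[\varphi]\ge c\,\mathbb E_0[\varphi\mathbf 1_{\mathcal G_j}]$$
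*for all $h$ with $\|h\|^2\le\mu/S_j$ and all nonnegative functions $\varphi$ of $\omega_j$.*

*Proof:* We use induction on $j$, for all $\epsilon$ at once. Part (b) is trivial for $j=0$.

Assume (b) for $j-1$, with $\epsilon/2$. The power constraint and (7) give
$$T_{coh}\rho\ge\mathbb E\|X_j\|^2\ge cS_{j-1}^{-D}\,\mathbb E_0\big[\|X_j\|^2\mathbf 1_{\mathcal G_{j-1}}\big].$$
Markov's inequality yields (a) for $j$.

Now assume (a) up to $j$. Let $\mathcal G_j$ be the event that $\|X_i\|^2\le C\rho S_{i-1}^D$ and $\|W_i\|\le C$ for all $i\le j$, and that $\|V\|\le C$ if the model has a matrix $V$. For large $C$, we have $\Pr_0(\mathcal G_j)\ge1-\epsilon$.

Shifting the mean of a standard complex Gaussian matrix by $\Delta$ multiplies its density at $W$ by at least $\exp(-2\|\Delta\|\|W\|-\|\Delta\|^2)$. We will write the likelihood ratio of $\Pr_h$ to $\Pr_0$ as a product of such factors. It then suffices to bound every shift by a constant on $\mathcal G_j$.

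A forward phase $i\le j$ has shift $hX_i$, and $\|hX_i\|^2\le CS_i/S_j\le C$. If $j\le1$, there are no other factors. Otherwise, let $k$ be the last even phase with $k\le j$. There are two cases.

- Suppose that $\rho S_{k-1}^D<\tau^{-2}$, which excludes FDD. By (4), $\rho S_{i-1}^D\le S_j$ for every even $i\le j$. Adjoin $V$, if present, to $\omega_j$. Its law does not depend on $h$. Reverse phase $i$ has shift $\sqrt{1-\tau^2}\,h^\top X_i$, which is bounded.
- Suppose that $\rho S_{k-1}^D\ge\tau^{-2}$, which excludes TDD. By (4), $\tau^{-2}\le S_j$. Adjoin $H_f$ to $\omega_j$. Given $H_f$, the reverse phases contribute no factor. In FDD, the law of $H_f$ contributes none either. Under partial reciprocity, $H_f/\tau$ is shifted by $\sqrt{1-\tau^2}\,h^\top/\tau$, whose squared norm is at most $\mu$.

This proves (b) for $j$. ∎

Put $Q=S_{L-1}$, $X=X_L$ and $\omega=\omega_{L-1}$. By Lemma 3, there is an event $\mathcal G$ with $\Pr_0(\mathcal G)\ge3/4$ on which $\|X\|^2\le CS_L$, and for which (b) holds with $j=L-1$. Let $e(h,\omega)$ be the error probability given $\omega$ when the last output is $hX+W_L$. Then
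$$P_e\ge c\,\mathbb E_0\Big[\mathbf 1_{\mathcal G}\int_{\|h\|^2\le\mu/Q}f_H(h)\,e(h,\omega)\,dh\Big]. \tag{11}$$
We choose a set of nearly rank-one channels adapted to $X$, bound its probability, and show that decoding often fails on it.

*1) The set of channels:* Let $\Sigma=XX^\dagger+QI_m$, with least eigenvalue $\lambda_{\min}$. Let $a^*=\epsilon_0\rho^r$, where the constant $\epsilon_0$ is chosen below. Let $a\ge1$ be the largest power of two not exceeding $\min(a^*,\lambda_{\min}/Q)$.

Substitute $h=g\Sigma^{-1/2}$, so that $dh=(\det\Sigma)^{-n}dg$. Let $\xi_k$ be the $k$-th column of $\Sigma^{-1/2}$. Define $\mathcal B$ as the set of $g\in\mathbb C^{n\times m}$ with
$$a/2\le\lambda_1(g)\le a,\qquad \sigma_2(g)\le1,\qquad |h_{ik}|\ge c_1\sigma_1(g)\|\xi_k\|\ \text{ for all }i,k.$$

The set defined by the first two conditions is invariant under left and right unitary multiplication. For $g$ uniform on that set, $|h_{ik}|/(\sigma_1(g)\|\xi_k\|)$ stochastically dominates $|y_1z_1|$, where $y$ and $z$ are independent uniform unit vectors in $\mathbb C^n$ and $\mathbb C^m$. So, for a small constant $c_1$, the third condition removes at most half of the volume. By Lemma 1,
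$$\operatorname{vol}\mathcal B\ge ca^{m+n-1}. \tag{12}$$

*2) Its probability:* For $g\in\mathcal B$, we have $\|h\|^2\le\mu a/\lambda_{\min}\le\mu/Q$. On $\mathcal G$, all eigenvalues of $\Sigma$ are at most $CS_L$. Hence $|h_{ik}|^2\ge ca/S_L$, and (1) gives $f_H(h)\ge c(a/S_L)^{D-mn}$.

Let $\bar e(\omega)$ be the average of $e$ over uniform $g\in\mathcal B$. The integral in (11) is at least $c\,\theta\,\bar e(\omega)$, where
$$\theta=a^{\kappa}S_L^{mn-D}(\det\Sigma)^{-n}.$$

If $\lambda_{\min}\ge a^*Q$, then $a\ge a^*/2$ and $\det\Sigma\le CS_L^m$. So $\theta\ge c\rho^{\kappa r}S_L^{-D}$.

Otherwise $\lambda_{\min}<2aQ$, so $\det\Sigma\le CS_L^{m-1}aQ$ and
$$\theta\ge c\,a^{\kappa-n}(S_L/Q)^nS_L^{-D}\ge c\rho^{nD}S_L^{-D}\ge c\rho^{\kappa r}S_L^{-D}.$$
Here we used $n\le\kappa\le D$, $r<n$, and $S_L/Q=\rho Q^{D-1}\ge\rho^D$. In both cases,
$$P_e\ge c\,\rho^{\kappa r}S_L^{-D}\ \mathbb E_0[\mathbf 1_{\mathcal G}\,\bar e]. \tag{13}$$

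*3) Decoding fails on it:* Run the first $L-1$ phases under $\Pr_0$. Then draw $g$ uniformly from $\mathcal B$ and give $\mathsf R$ the output
$$Y=gF+W_L,\qquad F=\Sigma^{-1/2}X.$$
The expectation in (13) is the probability, in this experiment, that $\mathcal G$ occurs and decoding fails.

Given $\omega$, the density of $Y$ is at most $Ca^{-(m+n-1)}$. For $a=1$, this follows from the bounded noise density. For $a\ge2$, we have $FF^\dagger=I-Q\Sigma^{-1}\succeq I/2$. The integral over all $g$ of the noise density at $y-gF$ is then at most $C\det(FF^\dagger)^{-n}\le C$, and (12) applies.

Choose a constant $b$ with $\Pr(\|W_L\|>b)\le1/4$. Since $FF^\dagger\preceq I$, the event $\|W_L\|\le b$ places $Y$ in
$$\mathcal A_a=\{y\in\mathbb C^{n\times T}:\sigma_1(y)\le(1+b)\sqrt a,\ \sigma_2(y)\le1+b\}.$$
By Lemma 1, $\operatorname{vol}\mathcal A_a\le Ca^{n+T-1}$.

Under $\Pr_0$, the earlier observations of $\mathsf R$ are pure noise. Together with $U$, they are independent of $w$, and they determine a partition of $\mathbb C^{n\times T}$ into decoding regions $\mathcal D_1,\dots,\mathcal D_M$. Thus
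$$\mathbb E_0\operatorname{vol}(\mathcal D_w\cap\mathcal A_a)=\operatorname{vol}(\mathcal A_a)/M$$
for each fixed $a$. Summing over the powers of two up to $a^*$, the probability that decoding is correct and $\|W_L\|\le b$ is at most
$$\sum_{a\le a^*}\frac{Ca^{n+T-1}}{a^{m+n-1}M}\le\frac{C(a^*)^{T-m}}{M}\le C\epsilon_0^{T-m}.$$
This $C$ does not depend on $\epsilon_0$, so we can make the bound at most $1/4$. Then $\mathbb E_0[\mathbf 1_{\mathcal G}\bar e]\ge\frac34-\frac14-\frac14=\frac14$, and (13) proves the theorem. ∎

## APPENDIX D
## PROOF OF THEOREM 3

We again work on $\mathcal N$. Call a heard probe of power $P\doteq\rho^p$ *sufficient* if $\Phi\le P$. By (6) and Appendix B, data power $P$ gives correct decoding after a sufficient probe, and $\Theta P$ does so after any heard probe.

If the probe is unheard, or heard but insufficient, then $\det(I+PHH^\dagger)\le\rho^{r+o(1)}$. In the first case this follows from $P\|H\|^2\le4\ell^4$, and in the second from (10). By (2), this event has probability $\dot\le\,\rho^{-G(r,p)}$. Using power $\Theta P$ after an insufficient probe therefore costs $o(\rho)$ whenever
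$$G(r,p)>p+r-1. \tag{14}$$

On the $k$-th linear piece of $G$, where $0\le k<\mu$,
$$\partial G/\partial p=(m-k)(n-k)+k(m+n-2k-1)\ge1 .$$
So $G(r,p)-p$ is nondecreasing for $p\ge1$.

*1) Three signals:* If $G(r,1)>r$, then (14) holds for every $p\ge1$. Run the protocol of Section III with just two replies, which request data power $P$ after a sufficient probe and $\Theta P$ after an insufficient one. The first request costs at most a constant times the probe, and the second costs $o(\rho)$. The rest of Appendix B is unchanged.

*2) One bit:* We use powers $\tilde P_k\doteq\rho^{p_k}$, chosen below. Since $p_{k+1}-p_k\ge G(r,1)>0$, they satisfy $\tilde P_{k+1}\ge4\tilde P_k$.

- Node $\mathsf T$ probes in round $k$ with power $\tilde P_k$ if it has heard nothing so far.
- On hearing probe $k$, node $\mathsf R$ sends $\sqrt{\tilde P_k}\,I_n$ if the round is fast or the probe is sufficient. Otherwise it is silent.
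- Suppose that $\mathsf R$ answered a probe in a fast round $k$ and hears no probe in round $k+1$. In round $k+1$ it sends $2\sqrt{\tilde P_k}\,I_n$ if probe $k$ was sufficient, and is silent otherwise.

If $\mathsf T$ first hears in round $k$, it uses data power $\tilde P_k$, with one exception. If round $k$ is fast and $\mathsf T$ hears nothing in round $k+1$, it uses $\Theta\tilde P_k$. If it never hears anything, it uses $\tilde P_K$.

A link that was heard once is heard again when the power is at least quadrupled, since $2(\ell^2-\ell)-\ell\ge\ell^2$. Hence the third rule applies exactly when $\mathsf T$ heard the answer in round $k$, and the second bit is then received correctly. So decoding succeeds whenever $\mathsf T$ has heard something.

By (7), the probability that $\mathsf T$ has heard nothing after a fast round $k$ is $\dot\le\,\rho^{-mnp_k}$. After any other round, it is $\dot\le\,\rho^{-G(r,p_k)}+\rho^{-mnp_k}\doteq\rho^{-G(r,p_k)}$. In both cases it has a deterministic bound $\pi_k\doteq\rho^{1-p_{k+1}}$, determined by $\tilde P_k$. Set
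$$\tilde P_1=\rho/\ell,\qquad \tilde P_{k+1}=\rho/(\ell\pi_k).$$
All probes, and the transmission at power $\tilde P_K$, then cost $O(\rho/\ell)$. The feedback signals and the data at power $\tilde P_k$ cost at most a constant times probe $k$. The power $\Theta\tilde P_k$ is affordable by (14).

By Lemma 2 and (2), the diversity is at least $G(r,p_K)$. Finally, $mn\,p>G(r,p)$, and $G$ is strictly increasing in $p\ge1$. By induction, $p_k\ge1+G_{k-1}(r)$, with strict inequality after the first fast round. ∎

## REFERENCES

[1] V. Aggarwal and A. Sabharwal, "Bits about the channel: Multi-round protocols for two-way fading channels," *IEEE Trans. Inf. Theory*, vol. 57, 2011. Theorem numbers refer to arXiv:0909.1011.

[2] V. Aggarwal and A. Sabharwal, "Power-controlled feedback and training for two-way MIMO channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010; arXiv:0901.1288.

[3] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

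[4] T. T. Kim and M. Skoglund, "Diversity-multiplexing tradeoff in MIMO channels with partial CSIT," *IEEE Trans. Inf. Theory*, vol. 53, no. 8, 2007.

[5] H. El Gamal, G. Caire and M. O. Damen, "The MIMO ARQ channel: Diversity-multiplexing-delay tradeoff," *IEEE Trans. Inf. Theory*, vol. 52, no. 8, 2006.

[6] T. T. Kim and G. Caire, "Diversity gains of power control with noisy CSIT in MIMO channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 4, 2009.

[7] X. J. Zhang and Y. Gong, "On the achievable diversity-multiplexing tradeoff in MIMO fading channels with imperfect CSIT," arXiv:0903.4582.

[8] C. Steger and A. Sabharwal, "Single-input two-way SIMO channel: Diversity-multiplexing tradeoff with two-way training," *IEEE Trans. Wireless Commun.*, vol. 7, no. 12, 2008.

[9] X. J. Zhang, Y. Gong and K. B. Letaief, "Power control and channel training for MIMO channels: A DMT perspective," *IEEE Trans. Wireless Commun.*, vol. 10, no. 7, 2011.

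[10] B. N. Bharath and C. R. Murthy, "On the DMT of TDD-SIMO systems with channel-dependent reverse channel training," arXiv:1105.2375.

[11] L. Zhao, W. Mo, Y. Ma and Z. Wang, "Diversity and multiplexing tradeoff in general fading channels," *IEEE Trans. Inf. Theory*, vol. 53, no. 4, 2007.

[12] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, no. 2, 2002.

[13] P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar and H.-F. Lu, "Explicit space-time codes achieving the diversity-multiplexing gain tradeoff," *IEEE Trans. Inf. Theory*, vol. 52, no. 9, 2006.

[14] S. Tavildar and P. Viswanath, "Approximately universal codes over slow-fading channels," *IEEE Trans. Inf. Theory*, vol. 52, no. 7, 2006.
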